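\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}

\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}

\def\schluss{\hfill\ensuremath{\diamond}}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bolda}{\mathbf{a}}
\newcommand{\boldb}{\mathbf{b}}
\newcommand{\boldu}{\mathbf{u}}
\newcommand{\boldv}{\mathbf{v}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
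\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\del}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\HT}[1]{\underline{H^{#1}_{dR}(T_B;\kk)}}

\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{subsection}

\begin{document}

\title[Gau\ss--Manin systems and half-spaces]{Gau\ss--Manin systems of
Laurent polynomials and the Euler--Koszul complex of a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a normal homogeneous semigroup ring, Reichelt and Walther identified
the four-term Euler--Koszul sequence of the maximal graded ideal with a
sequence of Gau\ss--Manin systems. This note contains a short proof of
their theorem over any field of characteristic zero. The isomorphism is
induced by the inclusion of the semigroup into a half-space, and it is
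explicit. The same computation yields their result on the extension groups
of the vanishing Gau\ss--Manin system, and with it the non-splitting of
the sequence.
\end{abstract}

\keywords{Gauss--Manin system, hypergeometric system, Euler--Koszul
complex, Laurent polynomial, extension}

\subjclass{13N10, 14M25, 32C38, 33C70}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The $A$-hypergeometric system $M_A^\beta$ of Gel'fand, Graev, Kapranov and
Zelevinski\u\i\ (see \cite{GKZ}) is a $D$-module given by generators and
relations in terms of an integer matrix $A$ and a parameter $\beta$. For
homogeneous $A$ it governs integrals attached to a family of hypersurfaces
in a torus. Batyrev \cite{Bat} and Stienstra \cite{Sti} described the
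cohomology of the non-degenerate members of this family through the
semigroup ring $S_A$. Schulze and Walther \cite{SW}, using the
Euler--Koszul functor of \cite{MMW}, determined when $M_A^\beta$ is the
Fourier--Laplace transform of a direct image from a torus. From this,
Reichelt \cite{Rei} obtained a comparison with the Gau\ss--Manin system of
the entire family. Related descriptions by relative cohomology, based on
toric compactifications, are in \cite{Moc,LZ}.

Suppose that $S_A$ is normal and $\beta=0$. The main theorem of Reichelt
and Walther \cite[Thm.~3.10]{RW} identifies the terminal Euler--Koszul
homology of the maximal graded ideal of $S_A$ with the Gau\ss--Manin system
of the hypersurface complements, as part of an isomorphism of four-term
exact sequences. They also compute the associated extension groups, which
answers a question of van Straten \cite[Thm.~3.13]{RW}. Their argument
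needs the theorem of \cite{SW}, the Cohen--Macaulay property of $S_A$ and
the acyclicity theorem of \cite{MMW}. It then proceeds through a
contraction lemma for quasi-equivariant $\calD$-modules, two arguments with
adjunction triangles, and a comparison of the Fourier--Laplace and Radon
transforms. The extension groups are found by means of local cohomology.

We prove both theorems without these tools. The idea is to replace the cone
over $A$ by the half-space in which the first coordinate is non-negative.
This does not affect Euler--Koszul homology, because beyond each wall of
the cone some Euler operator is invertible. For the half-space, the
Euler--Koszul complex is term by term a relative de Rham complex, with
coefficients pulled back from the Euler--Koszul complex of the $1\times1$
matrix $(1)$. The latter identification is functorial, so it accounts at
once for the four terms and for the maps between them.

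The closest precedent for the method is work of Adolphson and Sperber
\cite{AS}, which builds on ideas of Dwork and Katz and on the twisted de
Rham description of $M_A^\beta$ in \cite{Ado,DL}. The main theorems of
\cite{AS} concern non-resonant parameters and so exclude $\beta=0$. However,
Lemma~\ref{lem-wall} below is their argument for \cite[Lem.~2.6]{AS},
applied on the side of a wall where resonance does not interfere. Similar
comparisons occur in \cite{Fu,Neg}. Their \cite[Prop.~3.1]{AS} yields the
case of Proposition~\ref{prp-dR} that concerns the hypersurface complement,
and the statements on $S_A$ in Section~\ref{sec-cones} are special cases of
results in \cite{MMW,SW}. What we add is the functorial form of
Proposition~\ref{prp-dR} and the resulting reduction of the theorem to the
single diagram of inclusions \eqref{eq-inclusions}.

The rest of this section fixes notation and recalls the standard formulas
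that we use. Section~\ref{sec-cones} treats Euler--Koszul complexes of
cones. In Section~\ref{sec-4term} we prove the two theorems of Reichelt and
Walther as Theorems~\ref{thm-main} and~\ref{thm-ext}. The auxiliary results
of \cite[Sec.~2]{RW} on other matrices and parameters are neither used nor
reproved.

\subsection{$A$-hypergeometric systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our hypotheses are those of \cite[Thms.~3.10 and~3.13]{RW}.

\begin{ntn}\label{ntn-A}
Let $\kk$ be a field of characteristic zero and let
$A=(\bolda_0,\ldots,\bolda_n)=(a_{ij})$ be an integer $(d+1)\times(n+1)$
matrix with $\ZZ A=\ZZ^{d+1}$. We assume that $\NN A$ is \emph{saturated},
$\NN A=\RR_+A\cap\ZZ^{d+1}$, and that $A$ is \emph{homogeneous}: some linear
form takes the value $1$ on every column. After a change of basis of
$\ZZ^{d+1}$ we then have
\[
\bolda_j=(1,\boldb_j)\quad\text{with }\boldb_j\in\ZZ^d,\qquad \boldb_0=0.
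\]
Let $D_A$ be the Weyl algebra generated by $O_A=\kk[x_0,\ldots,x_n]$ and
$R_A=\kk[\del_0,\ldots,\del_n]$. We grade $R_A$ by $\deg(\del_j)=\bolda_j$.

If $C\subseteq\ZZ^{d+1}$ satisfies $C+\NN A\subseteq C$, then $\kk[C]$
denotes the span of the monomials $t^\boldu$, $\boldu\in C$, in
$\kk[t_0^\pm,\ldots,t_d^\pm]$. It is a graded $R_A$-module on which $\del_j$
acts as $t^{\bolda_j}$. We put $S_A=\kk[\NN A]$ and write $S_A\del_A$ for
its maximal graded ideal. For $\boldv\in\ZZ^d$, the symbol $t^\boldv$ means
$t_1^{v_1}\cdots t_d^{v_d}$.
\schluss\end{ntn}

For a linear form $\ell\colon\ZZ^{d+1}\to\ZZ$ let
$E_\ell=\sum_j\ell(\bolda_j)x_j\del_j$. The coordinate forms give the Euler
operators $E_0,\ldots,E_d$.

\begin{dfn}[\cite{MMW}]\label{dfn-EK}
Let $N$ be a graded $R_A$-module, not necessarily finitely generated. The
rule
\[
E_\ell\circ(P\otimes\nu)=P\cdot(E_\ell+\ell(\boldu))\otimes\nu
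\qquad(P\in D_A,\ \nu\in N_\boldu)
\]
defines commuting $D_A$-linear endomorphisms of $D_A\otimes_{R_A}N$. The
\emph{Euler--Koszul complex} $K_\bullet(N;E)$ is the homological Koszul
complex of $E_0\circ,\ldots,E_d\circ$. We write $H_i(N;E)$ for its homology
and $\calH_i(N;E)$ for the associated sheaves on $\AA^{n+1}=\Spec O_A$. The
\emph{$A$-hypergeometric system} with parameter $0$ is $M_A^0=H_0(S_A;E)$,
with sheaf $\calM_A^0$.
\schluss\end{dfn}

Since $D_A\otimes_{R_A}N=O_A\otimes_\kk N$, the functor $K_\bullet(-;E)$ is
exact. For $g\in O_A$ and $\nu\in N_\boldu$ one has
\begin{align}
\del_j\cdot(g\otimes\nu)&=\frac{\del g}{\del x_j}\otimes\nu
  +g\otimes\del_j\nu,\label{eq-del}\\
E_\ell\circ(g\otimes\nu)&=\ell(\boldu)\,g\otimes\nu
  +\sum_j\ell(\bolda_j)\,x_jg\otimes\del_j\nu.\label{eq-Euler}
\end{align}
Any linear combination of the operators that define a Koszul complex acts
null-homotopically on it. The complex is therefore exact as soon as one such
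combination is bijective.

\subsection{$\calD$-module functors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $f_+$ for the direct image, $\DD$ for holonomic duality, and
$f_\dag=\DD f_+\DD$. All our varieties are affine, and we identify
quasi-coherent sheaves with their global sections.

\begin{ntn}
Let $T_B=\Spec\kk[t_1^\pm,\ldots,t_d^\pm]$ and $X=T_B\times\AA^{n+1}$, with
coordinate ring $O_X$ and projection $q\colon X\to\AA^{n+1}$. Let
\[
F=x_0+\sum_{j=1}^nx_jt^{\boldb_j}\colon X\lra\AA^1=\Spec\kk[z].
\]
Denote by $i_\Gamma\colon\Gamma\to X$ the zero locus of $F$ and by
$j_U\colon U\to X$ its complement, and put $q_U=q\circ j_U$. For a vector
space $W$ let $\underline W=W\otimes_\kk\calO_{\AA^{n+1}}$. Over the Weyl
algebra $D_1=\kk\langle z,\del_z\rangle$ we use the cyclic modules
\begin{align*}
D_1\bullet1&=D_1/D_1\del_z=\kk[z],&
D_1\bullet1/z&=D_1/D_1\del_zz=\kk[z^\pm],\\
D_1\bullet\delta&=D_1/D_1z=\kk[z^\pm]/\kk[z],&
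D_1\bullet\frakH&=D_1/D_1z\del_z,
\end{align*}
whose generators are called $1$, $1/z$, $\delta$ and $\frakH$.
\schluss\end{ntn}

For a $D_X$-module $M$, the direct image $q_+M$ is represented by the
relative de Rham complex $\DR(M)$ in degrees $-d,\ldots,0$. This is
\cite[Prop.~1.5.28]{HTT}, whose proof is the same over $\kk$. In the basis
of forms $dt_i/t_i$, the complex $\DR(M)$ is the Koszul complex of
$t_1\del_{t_1},\ldots,t_d\del_{t_d}$ on $M$, with terminal module $M\omega$,
where $\omega=\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_d}{t_d}$. For a
bounded complex $M$ one takes the total complex. In particular,
$\calH^i(q_+\calO_X)=\HT{d+i}$.

The inverse image of a $D_1$-module $M$ is $F^*M=O_X\otimes_{\kk[z]}M$,
placed in degree zero. A vector field $\xi$ on $X$ acts by the chain rule,
\begin{equation}\label{eq-chain}
\xi\cdot(f\otimes m)=\xi(f)\otimes m+f\,\xi(F)\otimes\del_zm.
\end{equation}
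Taking $z=F$ as a coordinate in place of $x_0$ turns $F$ into the projection
$\Gamma\times\AA^1\to\AA^1$. Hence $F^*$ is exact and
\begin{equation}\label{eq-pullbacks}
\begin{aligned}
F^*(D_1\bullet1)&=\calO_X,&\qquad F^*(D_1\bullet1/z)&=j_{U+}\calO_U,\\
F^*(D_1\bullet\delta)&=i_{\Gamma+}\calO_\Gamma,&
F^*(D_1\bullet\frakH)&=j_{U\dag}\calO_U.
\end{aligned}
\end{equation}
For the last formula, resolve $j_{U+}\calO_U$ by the Koszul complex on $D_X$
of $\del_zz$ and the partial derivatives along $\Gamma$. Duality transposes
these operators, which up to signs only replaces $\del_zz$ by $z\del_z$.
From now on, partial derivatives on $X$ refer to the original coordinates
$t_1,\ldots,t_d,x_0,\ldots,x_n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Euler--Koszul complexes of cones}\label{sec-cones}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

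In this section we show that all rational polyhedral cones containing $A$
have the same Euler--Koszul homology. We then read off two properties of
this homology from the largest cone.

\subsection{Removing walls}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lem}[cf.\ {\cite[Lem.~2.6]{AS}}]\label{lem-wall}
Let $\ell\colon\ZZ^{d+1}\to\ZZ$ be linear with $\ell(\bolda_j)\ge0$ for all
$j$. If $N$ is a graded $R_A$-module with $N_\boldu=0$ whenever
$\ell(\boldu)\ge0$, then $K_\bullet(N;E)$ is exact.
\end{lem}

\begin{proof}
Write $E_\ell\circ=\Delta+\Xi$ according to the two terms in
\eqref{eq-Euler}. On each nonzero $O_A\otimes N_\boldu$, the map $\Delta$ is
multiplication by the negative integer $\ell(\boldu)$, so $\Delta$ is
invertible. Only indices with $\ell(\bolda_j)\ge1$ contribute to $\Xi$, so
$\Xi$ raises the value of $\ell$ on the degree by at least one. It follows
that $(\Delta^{-1}\Xi)^{|\ell(\boldu)|}$ kills $O_A\otimes N_\boldu$. Thus
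$\Delta^{-1}\Xi$ is locally nilpotent and
$E_\ell\circ=\Delta(1+\Delta^{-1}\Xi)$ is bijective.
\end{proof}

\begin{cor}\label{cor-cones}
The inclusions
$S_A\subseteq\kk[\NN\times\ZZ^d]\subseteq\kk[\ZZ^{d+1}]$
induce quasi-isomorphisms of Euler--Koszul complexes.
\end{cor}

\begin{proof}
Let $\ell_1,\ldots,\ell_r$ be integer linear forms that are non-negative on
the columns of $A$. Put $C_0=\ZZ^{d+1}$ and
$C_s=\{\boldu\in C_{s-1}\mid\ell_s(\boldu)\ge0\}$. Lemma~\ref{lem-wall}
applies to $\kk[C_{s-1}]/\kk[C_s]$ with $\ell=\ell_s$. Hence
$\kk[C_r]\subseteq\kk[\ZZ^{d+1}]$ induces a quasi-isomorphism. The
half-space $\NN\times\ZZ^d$ has the form $C_r$, and so does $\NN A$ because
it is saturated.
\end{proof}

\subsection{Computing on the full lattice}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lem}\label{lem-lattice}
We have $H_i(S_A;E)=0$ for $i>0$, and each $\del_j$ acts bijectively on
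$M_A^0$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor-cones} we may replace $S_A$ by $N=\kk[\ZZ^{d+1}]$.
Then $O_A\otimes N$ is the polynomial ring over $N$ in the variables
$y_j=x_jt^{\bolda_j}$, and we grade it by total degree in $y$. By
\eqref{eq-Euler}, $E_i\circ$ is the sum of a degree-preserving map and
multiplication by $\sum_ja_{ij}y_j$. These $d+1$ linear forms have
coefficients in $\kk$ and are linearly independent, so they form a regular
sequence. The top-degree part of a cycle $c\in K_i(N;E)$, $i>0$, is a cycle
in their Koszul complex, and hence is the boundary there of a homogeneous
element $c'$. Subtracting from $c$ the Euler--Koszul boundary of $c'$ lowers
its degree. By induction, $c$ is a boundary.

By \eqref{eq-del}, $\del_j$ acts on $O_A\otimes N$ as
$t^{\bolda_j}+\del/\del x_j$. The two summands commute, the first is
invertible, and the second is locally nilpotent. So $\del_j$ is a
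$\kk$-linear automorphism of the complex $K_\bullet(N;E)$, and therefore of
its homology.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The four-term sequences}\label{sec-4term}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The geometric sequence of \cite{RW} is induced by a triangle of
$D_1$-modules. We first write this triangle in terms of Euler--Koszul
complexes on the line. We then show that $q_+F^*$ turns these into
Euler--Koszul complexes for $A$, to which Section~\ref{sec-cones} applies.

\subsection{The sequence on the line}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the matrix $(1)$, Definition~\ref{dfn-EK} attaches to each $\ZZ$-graded
$\kk[\del_z]$-module $L$ a two-term complex $K_\bullet(L;z\del_z)$. Both
terms are $D_1\otimes_{\kk[\del_z]}L=\kk[z]\otimes_\kk L$, and the
differential is
\begin{equation}\label{eq-Euler-line}
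g\otimes\nu\longmapsto m\,g\otimes\nu+zg\otimes\del_z\nu
\qquad(g\in\kk[z],\ \nu\in L_m).
\end{equation}
Applied to
\begin{equation}\label{eq-ses-line}
0\lra\del_z\kk[\del_z]\lra\kk[\del_z]\lra\kk\lra0,
\end{equation}
this functor gives the following exact sequence of complexes, which are
written as columns. The dots indicate right multiplication.
\[
\xymatrix{
0\ar[r]&D_1\ar[r]^{\cdot\del_z}\ar[d]^{\cdot\del_zz}&
  D_1\ar[r]\ar[d]^{\cdot z\del_z}&D_1\bullet1\ar[r]\ar[d]^0&0\\
0\ar[r]&D_1\ar[r]^{\cdot\del_z}&D_1\ar[r]&D_1\bullet1\ar[r]&0}
\]
As $D_1$ is a domain, the corresponding triangle is
\begin{equation}\label{eq-tri-line}
D_1\bullet1/z\xrightarrow{\;1/z\,\mapsto\,\del_z\frakH\;}D_1\bullet\frakH
\lra(D_1\bullet1)\oplus(D_1\bullet1)[1]\overset{+1}{\lra}.
\end{equation}
By \eqref{eq-pullbacks}, its image under $q_+F^*$ is
\begin{equation}\label{eq-tri-GM}
q_{U+}\calO_U\lra q_+j_{U\dag}\calO_U\lra
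q_+\calO_X\oplus q_+\calO_X[1]\overset{+1}{\lra}.
\end{equation}

\begin{rmk}
This is the triangle that defines the geometric sequence in
\cite[Thm.~3.10]{RW}. There, $q_+F^*$ is applied to the Fourier--Laplace
transform of the triangle on the adjunction morphism
$D/Ds\del_s\to D/D\del_ss$, $1\mapsto s$, where
$D=\kk\langle s,\del_s\rangle$. The substitution $s\mapsto\del_z$,
$\del_s\mapsto-z$ turns that morphism into the first arrow of
\eqref{eq-tri-line}. The splitting of the third term is unique up to two
scalars, since $\Ext^\bullet_{D_1}(\kk[z],\kk[z])$ is $\kk$, in degree zero.
\schluss\end{rmk}

\subsection{The sequence of Gau\ss--Manin systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a graded $\kk[\del_z]$-module $L$ put
\[
L_B=\kk[t_1^\pm,\ldots,t_d^\pm]\otimes_\kk L.
\]
This is a graded $R_A$-module: $t^\boldv\otimes L_m$ has degree
$(m,\boldv)$, and $\del_j$ acts as $t^{\boldb_j}\otimes\del_z$.

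\begin{prp}\label{prp-dR}
There is an isomorphism of complexes of $D_A$-modules, natural in $L$,
\[
K_\bullet(L_B;E)\simeq\DR\bigl(F^*K_\bullet(L;z\del_z)\bigr).
\]
\end{prp}

\begin{proof}
Each side is the Koszul complex of $d+1$ operators on
\[
O_A\otimes_\kk L_B=O_X\otimes_\kk L=F^*(\kk[z]\otimes_\kk L).
\]
On the right, these are the pullback $e$ of \eqref{eq-Euler-line} and
$t_1\del_{t_1},\ldots,t_d\del_{t_d}$. Let $f=gt^\boldv$ with $g\in O_A$, and
let $\nu\in L_m$. From \eqref{eq-Euler-line} and \eqref{eq-chain} we get
\begin{align*}
e(f\otimes\nu)&=m\,f\otimes\nu
  +\sum_{j=0}^nx_jt^{\boldb_j}f\otimes\del_z\nu,\\
t_i\del_{t_i}\cdot(f\otimes\nu)&=v_i\,f\otimes\nu
  +\sum_{j=0}^na_{ij}x_jt^{\boldb_j}f\otimes\del_z\nu,\\
\del_{x_j}\cdot(f\otimes\nu)&=\frac{\del f}{\del x_j}\otimes\nu
  +t^{\boldb_j}f\otimes\del_z\nu.
\end{align*}
By \eqref{eq-Euler}, the first two lines say that $e=E_0\circ$ and
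$t_i\del_{t_i}=E_i\circ$. By \eqref{eq-del}, the third says that the two
$D_A$-module structures agree.
\end{proof}

\begin{thm}[{\cite[Thm.~3.10]{RW}}]\label{thm-main}
There is an isomorphism of exact sequences of $\calD_{\AA^{n+1}}$-modules
\[
\xymatrix@C=0.9pc{
0\ar[r]&\calH_1(\kk;E)\ar[r]\ar[d]^\simeq&
  \calH_0(S_A\del_A;E)\ar[r]\ar[d]^\simeq&
  \calM_A^0\ar[r]\ar[d]^\simeq&
  \calH_0(\kk;E)\ar[r]\ar[d]^\simeq&0\\
0\ar[r]&{\begin{array}{c}\HT{d}\\ \oplus\\ \HT{d-1}\end{array}}\ar[r]&
  \calH^0(q_{U+}\calO_U)\ar[r]&
  \calH^0(q_+j_{U\dag}\calO_U)\ar[r]&
  {\HT{d}}\ar[r]&0}
\]
where the upper row is induced by $0\to S_A\del_A\to S_A\to\kk\to0$ and the
lower row by the triangle \eqref{eq-tri-GM}.
\end{thm}

\begin{proof}
Apply $(-)_B$ to \eqref{eq-ses-line} and write $t_0$ for $\del_z$. The
result is the lower row of a commutative diagram of graded $R_A$-modules
with exact rows, in which the vertical maps are inclusions:
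\begin{equation}\label{eq-inclusions}
\vcenter{\xymatrix@C=1.2pc{
0\ar[r]&S_A\del_A\ar[r]\ar[d]&S_A\ar[r]\ar[d]&\kk\ar[r]\ar[d]&0\\
0\ar[r]&\kk[\ZZ_{>0}\times\ZZ^d]\ar[r]&\kk[\NN\times\ZZ^d]\ar[r]&
  \kk_B\ar[r]&0.}}
\end{equation}
Now apply $K_\bullet(-;E)$. By Proposition~\ref{prp-dR}, the lower row
becomes an exact sequence of complexes that represents \eqref{eq-tri-GM}.

The middle inclusion becomes a quasi-isomorphism by
Corollary~\ref{cor-cones}. The module $\kk_B$ is the direct sum of the lines
$\kk t^\boldv$, $\boldv\in\ZZ^d$, each killed by all $\del_j$. For
$1\le i\le d$, the operator $E_i\circ$ acts on $O_A\otimes t^\boldv$ as the
scalar $v_i$. Hence the summands with $\boldv\ne0$ have exact Euler--Koszul
complexes, and the right inclusion becomes a quasi-isomorphism as well. By
the five lemma, so does the left one.

The long exact homology sequence of the upper row is therefore isomorphic to
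the long exact cohomology sequence of \eqref{eq-tri-GM}. The theorem
displays the last four terms, and the preceding term $H_1(S_A;E)$ is zero by
Lemma~\ref{lem-lattice}.
\end{proof}

\begin{rmk}
The proof gives formulas for the isomorphisms. The generator of $M_A^0$ goes
to the class of $(1\otimes\frakH)\,\omega$. For $(m,\boldv)\in\NN A$ with
$m\ge1$, the class of $1\otimes t_0^mt^\boldv$ in $H_0(S_A\del_A;E)$ goes to
that of
\[
\bigl(t^\boldv\otimes\del_z^{m-1}(1/z)\bigr)\,\omega
=(-1)^{m-1}(m-1)!\;\frac{t^\boldv}{F^m}\;\omega.
\]
Up to normalization this is the classical map that appears in \cite{Bat} and
\cite[Sec.~3]{AS}.
\schluss\end{rmk}

\subsection{The extension class}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Under the identification $\Gamma\simeq T_B\times\AA^n$, the map
$q\circ i_\Gamma$ is the family of Laurent polynomials
\[
\varphi_B\colon T_B\times\AA^n\lra\AA^{n+1},\qquad
(t,x_1,\ldots,x_n)\longmapsto
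\Bigl(-\sum_{j=1}^nx_jt^{\boldb_j},x_1,\ldots,x_n\Bigr).
\]
The first arrow of \eqref{eq-tri-line} has kernel $\kk[z]$, so its image is
$D_1\bullet\delta$ and we have an exact sequence
$0\to D_1\bullet\delta\to D_1\bullet\frakH\to D_1\bullet1\to0$. Apply
$q_+F^*$ to it. By the proof of Theorem~\ref{thm-main} and
Lemma~\ref{lem-lattice}, the only cohomology of $q_+j_{U\dag}\calO_U$ is
$\calM_A^0$, in degree zero. We obtain the exact sequence of \cite{Rei},
\begin{equation}\label{eq-Reichelt}
0\to\HT{d-1}\to\calH^0(\varphi_{B+}\calO_{T_B\times\AA^n})\to\calM_A^0\to
\HT{d}\to0.
\end{equation}

\begin{dfn}[{\cite[Def.~3.12]{RW}}]
Let $\calV$, the \emph{vanishing Gau\ss--Manin system}, be the quotient of
$\calH^0(\varphi_{B+}\calO_{T_B\times\AA^n})$ by $\HT{d-1}$. Identify
$\HT{d}$ with $\calO=\calO_{\AA^{n+1}}$ by means of $\omega$. Then
\eqref{eq-Reichelt} shortens to the exact sequence
\begin{equation}\label{eq-short}
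0\lra\calV\lra\calM_A^0\lra\calO\lra0
\end{equation}
of modules over $\calD=\calD_{\AA^{n+1}}$.
\schluss\end{dfn}

\begin{thm}[{\cite[Thm.~3.13]{RW}}]\label{thm-ext}
All groups $\Ext^i_\calD(\calO,\calM_A^0)$ vanish, and
\[
\Ext^i_\calD(\calO,\calV)\simeq
\begin{cases}\kk&\text{if }i=1,\\0&\text{otherwise,}\end{cases}
\]
naturally in $\kk$. The generator is the class of \eqref{eq-short}, that is,
the image of the identity of $\calO$ under the connecting morphism. In
particular, \eqref{eq-short} does not split.
\end{thm}

\begin{proof}
The module $O_A$ is resolved by the Koszul complex of right multiplication
by $\del_0,\ldots,\del_n$ on $D_A$. So $\Ext^\bullet_{D_A}(O_A,M)$ is the
Koszul cohomology of $\del_0,\ldots,\del_n$ acting on $M$. For $M=M_A^0$ it
vanishes, since $\del_0$ is bijective by Lemma~\ref{lem-lattice}. For
$M=O_A$ it is $\kk$ in degree zero, by the Poincar\'e lemma for polynomials.
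The connecting morphisms
$\Ext^{i-1}_\calD(\calO,\calO)\to\Ext^i_\calD(\calO,\calV)$ of
\eqref{eq-short} are thus isomorphisms, which gives the groups and the
generator. Naturality holds because \eqref{eq-short} arises from the same
sequence over $\QQ$ by extension of scalars.
\end{proof}

\end{document}
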